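\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}

\title{Generic Failure of Homogenisation for Superconducting Vortices in a Periodic Pinning Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field equation for repelling vortices driven across a rapidly oscillating periodic potential. Duerinckx and Serfaty proposed a nonlinear stick-slip equation as its homogenised limit. We show that this description fails in general. For an open and dense set of potentials there are smooth data, in a slab geometry, for which every limit point concentrates mass on lines in arbitrarily short time, and for which the proposed equation has no solution. At positive temperature, and for every potential, we derive the equation in the slab geometry up to an explicit time and prove that this time is sharp. We also show that the stick-slip equation on the plane can have a continuum of bounded, compactly supported solutions with the same initial data.
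\end{abstract}

\section{Introduction}

We study the limit $\eps\to0$ in the equation
\begin{equation}\label{eq:micro}
\begin{cases}
\partial_t m+\nabla\cdot\big(m\,(F+E-(\nabla h)(x/\eps))\big)=\eps\theta\Delta m, &\text{on }\R_+\times\R^2,\\
\nabla\cdot E=m,\quad \operatorname{curl}E=0, &\text{on }\R_+\times\R^2,\\
m|_{t=0}=m_0\geq0, &\text{on }\R^2,
\end{cases}
\end{equation}
where $h$ is a smooth function on $\T^2$, $\T:=\R/2\pi\Z$, and $\theta\geq0$. Here $m$ is the density of vortices in a type-II superconductor and $E$ is their repulsive Coulomb field. The force $F$ comes from an applied current, $h$ is the pinning potential created by impurities, and $\theta$ is the temperature.

Without pinning, forcing or noise, \eqref{eq:micro} is the model of Chapman--Rubinstein--Schatzman and E \cite{CRS,E94}. Repulsion makes that model strongly regularising: bounded solutions are unique and obey $m\leq1/t$, whatever their initial data \cite{LZ,BLL,SV}. Pinning and forcing were included by Duerinckx and Serfaty \cite{DS}, who derived the equation with $\theta=0$ from the Ginzburg--Landau dynamics. Its Cauchy theory is developed in \cite{Du}.

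The impurities of a real sample are finely spaced, and so \cite{DS} goes on to ask for the limit $\eps\to0$. A single vortex under a constant force $f$ follows, in microscopic variables, the cell dynamics
\begin{equation}\label{eq:cell}
\dd Y=(f-\nabla h(Y))\dd t+\sqrt{2\theta}\dd W,
\end{equation}
where $W$ is a Brownian motion. Let $V_\theta(f)$ be its asymptotic velocity. The function $V_0$ is a stick-slip law: typically it vanishes for small $f$ and has square-root singularities. If the Coulomb field varies slowly across each cell, then one expects the limit of \eqref{eq:micro} to solve
\begin{equation}\label{eq:hom}
\partial_t m+\nabla\cdot\big(m\,V_\theta(F+E)\big)=0,\qquad \nabla\cdot E=m,\quad\operatorname{curl}E=0.
\end{equation}
This is the nonlinear stick-slip law proposed in \cite{DS}. Its justification and its well-posedness were left open there, and the rigorous results of \cite{DS} concern simpler regimes, such as that of negligible interaction. For a single particle in a wiggly potential we refer to \cite{ACJ,Menon,DFM}, and for linear transport equations to \cite{E92,Dal}. Homogenisation of McKean--Vlasov gradient flows with non-vanishing diffusion, where the effective velocity is linear in the force, is studied in \cite{GY}. We are not aware of an earlier proof or disproof of \eqref{eq:hom} in a regime where the vortices move and interact.

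In this paper we answer both questions in the negative, and we find exactly when \eqref{eq:hom} is valid for slab data at positive temperature. The mechanism is as follows. A driven vortex tends to lock onto a lattice direction, and its speed along that direction depends on the transverse force. Directional locking and negative differential mobility are familiar in the physics literature, see the review \cite{RR}, and the mode-locking of \eqref{eq:cell} was analysed by Menon \cite{Menon}. We show that, for generic $h$, the mobility at the edge of a locked region is infinitely negative in a sector of directions. In those directions, vortices which repel each other behave on large scales as if they attracted each other.

The main difficulty is to prove that solutions of \eqref{eq:micro} really do this. There is no bound on $m$ that is uniform in $\eps$, and the limit equation offers no stability. We use instead the damping produced by the repulsion, which bounds $m$ by $1/t+C/\eps$ independently of the initial data. This is just enough to control the microscopic Coulomb field by the square root of the nearby mass. It also shows that unstable orbits of \eqref{eq:cell} carry no mass in the limit. A vortex therefore obeys the stick-slip law unless it lies on a line of positive mass, and such lines must appear because the characteristics cross.

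Two questions remain open. Our concentration results are for slab data, which have finite mass per unit length, and we do not prove concentration for data of finite total mass on the plane. Nor do we identify the law of motion of the lines once they have formed.

Notation is fixed in Section \ref{sec:notation} and the results are stated in Section \ref{sec:results}. Section \ref{sec:cell} analyses the cell dynamics and Section \ref{sec:apriori} contains the a priori estimates. In Section \ref{sec:limit} we identify the velocity of a limit point, and in Section \ref{sec:sheets} we prove that concentration occurs. Section \ref{sec:nonunique} treats non-uniqueness. The appendices collect facts about quantile functions and repelling orbits.

\subsection{Notation}\label{sec:notation}

For $f\in\R^2$ we set $b_f:=f-\nabla h$ and $\mcL_f:=b_f\cdot\nabla+\theta\Delta$, both on $\T^2$. If $\theta>0$, then \eqref{eq:cell} has a unique invariant probability measure $\pi_f^\theta$, and
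\[
V_\theta(f):=\int b_f\dd\pi^\theta_f
\]
is a smooth function of $f$, see for example \cite{PS}.

We call $f$ \emph{locked} if the flow of $b_f$ has exactly two closed orbits, both hyperbolic, one attracting and one repelling, and every other orbit converges to the attracting one. The invariant measures are then the convex combinations of the time averages along these two orbits. We let $V_0(f)$ be any Borel choice of $\int b_f\dd\pi$, with $\pi$ an invariant probability measure of the flow. We require only that $\pi$ lives on the attracting orbit when $f$ is locked. Our results do not depend on the choices made elsewhere.

A unit vector $\xi$ is \emph{rational} if $\ell\xi^\perp\in2\pi\Z^2$ for some $\ell>0$. Finite measures carry the narrow topology. For a measure $\sigma$ on $\R$ we write $\sigma^{\mathrm{at}}$ for the total mass of its atoms. Constants $c,C>0$ may change from line to line and never depend on $\eps\in(0,1]$.

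\subsection{Main Results}\label{sec:results}

In the \emph{slab geometry} we fix a rational direction $\xi$ and a constant force $F$, and take
\[
m_0(x)=\sigma_0(x\cdot\xi),\qquad 0\leq\sigma_0\in C_c^\infty(\R),\qquad M:=\int\sigma_0>0 .
\]
We put $Q_0(s):=\int_{-\infty}^s\sigma_0$. Equation \eqref{eq:micro} is solved on the cylinder $\R^2/\eps\ell\xi^\perp\Z$, with $E$ bounded and tending to zero as $x\cdot\xi\to-\infty$. Any other constant at infinity can be absorbed into $F$. We denote the solution by $(m_\eps,E_\eps)$, and the average of $m_\eps$ over the line $\{x\cdot\xi=s\}$ by $\sigma_\eps(t,s)$.

The family $(\sigma_\eps)$ is relatively compact among continuous curves of measures, locally uniformly in time (Section \ref{sec:limit}). We refer to its limits as $\eps\to0$ as \emph{limit points}. If $\sigma_\eps\to\sigma$, then $m_\eps(t)$ converges weakly to $\sigma_t(x\cdot\xi)$, so an atom of $\sigma_t$ is a vortex sheet.

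With $Q(t,s):=\sigma_t((-\infty,s])$, equation \eqref{eq:hom} becomes
\begin{equation}\label{eq:slab}
\partial_t\sigma+\partial_s\big(w_\theta(Q)\,\sigma\big)=0,\qquad w_\theta(q):=\xi\cdot V_\theta(F+q\xi).
\end{equation}
The field jumps across a sheet, so the flux is undefined there. By a \emph{solution} of \eqref{eq:slab} we therefore mean a continuous curve of non-negative measures of mass $M$, without atoms for almost every $t$, which satisfies \eqref{eq:slab} in distributions.

To state our condition on the potential, set
\[
\bar h(z):=\frac1{2\pi}\int_\T h(y_1,z)\dd y_1,\qquad
\Gamma(z):=\frac1{2\pi}\int_\T|\nabla h(y_1,z)|^2\dd y_1-\bar h'(z)^2 .
\]
Thus $\Gamma(z)$ is the variance of the pinning force along a horizontal line.

\begin{definition}
The potential $h$ is \emph{generic} if $\bar h'$ attains its maximum at exactly one point $z_0\in\T$, and if $\bar h'''(z_0)<0$ and $\Gamma'(z_0)\neq0$.
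\end{definition}

Generic potentials form an open and dense subset of $C^\infty(\T^2)$, see Lemma \ref{lem:generic}. An example is $h=\cos y_1+\cos y_2+\cos(y_1+y_2)$, for which $z_0=-\pi/2$ and $\Gamma(z)=\frac32+\cos z$.

\begin{theorem}[Failure of Homogenisation]\label{th:main}
Let $h$ be generic and $\theta=0$. There exist a rational direction $\xi$ and a force $f_*$ with the following property. Let $0\leq\sigma_0\in C_c^\infty(\R)$, let $s_0$ satisfy $\sigma_0(s_0)>0$, and set $F:=f_*-Q_0(s_0)\xi$. Then there is $c>0$ such that every limit point $\sigma$ satisfies
\begin{equation}\label{eq:t4}
\int_0^t\sigma^{\mathrm{at}}_{t'}\dd t'\geq c\,t^4\qquad\text{for all }t\in(0,1].
\end{equation}
Furthermore, \eqref{eq:slab} has no solution with initial data $\sigma_0$ on any interval $[0,t]$, $t>0$.
\end{theorem}

\begin{remark}
Non-zero multiples of $\sigma_0$, and positive multiples of a generic $h$, are again admissible. So the failure occurs for arbitrarily small vortex densities and arbitrarily weak pinning.
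\end{remark}

For $\theta>0$ we define $T_\theta\in(0,\infty]$ by
\[
\frac1{T_\theta}:=\max_{s\in\R}\Big(-\frac{\dd}{\dd s}w_\theta(Q_0(s))\Big).
\]

\begin{theorem}[Sharp Time of Validity]\label{th:thermal}
Let $\theta>0$, and let $h$, $F$, $\xi$ and $\sigma_0$ be arbitrary slab data.
\begin{enumerate}
\item[(i)] On $[0,T_\theta)$ the whole family $\sigma_\eps$ converges to the smooth solution of \eqref{eq:slab}, which is the image of $\sigma_0$ under $s\mapsto s+t\,w_\theta(Q_0(s))$.
\item[(ii)] If $T>T_\theta$, then every limit point has atoms for a set of times of positive measure in $(T_\theta,T)$.
\item[(iii)] For the data of Theorem \ref{th:main}, $T_\theta\to0$ as $\theta\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Homogenisation thus holds for all time if and only if $w_\theta$ is non-decreasing on $[0,M]$. This is always the case for separable potentials $h_1(y_1)+h_2(y_2)$, by the comparison principle for one-dimensional diffusions. Such potentials have constant $\Gamma$ and are not generic.
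\end{remark}

Our last result concerns the plane, where $E=\frac{x}{2\pi|x|^2}*m$. As in \cite{DS}, the applied force may depend on $x$.

\begin{theorem}[Non-Uniqueness]\label{th:nonunique}
Let $\theta=0$ and $h(y)=\sin(y_2+\sin y_1)$. For small $f$, all invariant measures of $b_f$ have the same mean velocity $V_0(f)$, and $V_0$ is continuous. There exist a smooth, compactly supported $F$ and an ellipse $\Omega$ such that, for every $t_0\in[0,\infty]$, equation \eqref{eq:hom} has a global weak solution
\[
m_t=|\Omega|^{-1}\mathbf 1_{\Omega+\beta(t)e_1},\qquad\beta\in C^1(\R_+),
\]
with $\beta(t)=0$ for $t\leq t_0$ and $\beta(t)>0$ for $t>t_0$. On the support of each of these solutions, $F+E$ lies in the range where $V_0$ is unambiguous.
\end{theorem}

Theorems \ref{th:main} and \ref{th:thermal} are proved in Section \ref{sec:sheets}, and Theorem \ref{th:nonunique} in Section \ref{sec:nonunique}.

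\section{The Cell Dynamics}\label{sec:cell}

\begin{lemma}\label{lem:generic}
The set of generic potentials is open and dense in $C^\infty(\T^2)$.
\end{lemma}

\begin{proof}
A unique, non-degenerate maximum of $\bar h'$ persists, and moves continuously, under $C^3$-small perturbations of $h$. This gives openness.

Given any $h$, let $z_0$ be a maximum point of $\bar h'$. After adding $\delta\sin(y_2-z_0)$ with $\delta>0$, this maximum is unique and non-degenerate. Next add $\delta'g(y_2)\cos y_1$, where $g(z)=1+\sin(z-z_0)$. This leaves $\bar h$ unchanged. It makes $\Gamma'(z_0)$ a quadratic polynomial in $\delta'$ with leading coefficient $\frac12(g^2+g'^2)'(z_0)=1$. Hence the resulting potential is generic for all but at most two values of $\delta'$.
\end{proof}

\begin{proposition}[Infinite Negative Mobility]\label{prop:cell}
Let $h$ be generic. There exist $f_*\in\R^2$, a rational direction $\xi$ and constants $c_0>0$, $w_*\in\R$ such that, for all small $p>0$, the force $f_*+p\xi$ is locked and
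\begin{equation}\label{eq:sqrt}
\xi\cdot V_0(f_*+p\xi)=w_*-c_0\sqrt p+O(p).
\end{equation}
\end{proposition}

\begin{proof}
We consider forces $f=(1/\kappa,\eta)$, with $\kappa>0$ small and $|\eta|\leq\|\nabla h\|_\infty+1$. Then $\dot y_1>0$, and the orbits are the graphs $y_2=Z(y_1)$ of solutions to
\[
Z'=\kappa\,\frac{\eta-\partial_2h(y_1,Z)}{1-\kappa\,\partial_1h(y_1,Z)},\qquad Z(0)=z .
\]
The return map to $\{y_1=0\}$ is $z\mapsto z+2\pi\kappa D(z,\eta,\kappa)$, where
\[
D(z,\eta,\kappa):=\frac1{2\pi}\int_0^{2\pi}\frac{\eta-\partial_2h(y_1,Z)}{1-\kappa\,\partial_1h(y_1,Z)}\dd y_1 .
\]
The function $D$ is smooth up to $\kappa=0$, and $D(z,\eta,0)=\eta-\bar h'(z)$. So for small $\kappa$ we have $\partial_\eta D>0$, and $D=0$ if and only if $\eta=H(z,\kappa)$, where $H$ is smooth and $H(\cdot,0)=\bar h'$. Since $h$ is generic, $H(\cdot,\kappa)$ has a unique, non-degenerate maximum $\eta_*(\kappa)$, attained at a point $z_*(\kappa)$. Both depend smoothly on $\kappa$, and $z_*(0)=z_0$.

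Consider the closed orbit through $(0,z)$ for the force $(1/\kappa,H(z,\kappa))$, and write $\langle\cdot\rangle$ for the time average along it. Its mean velocity is $\langle\dot y\rangle=f-\langle\nabla h\rangle=v(z,\kappa)e_1$, with $v$ smooth for $\kappa>0$. Let
\[
G(z,\kappa):=\langle|\nabla h|^2\rangle-|\langle\nabla h\rangle|^2 .
\]
Time along the orbit has density proportional to $(1-\kappa\partial_1h)^{-1}$ with respect to $y_1$. Therefore $G$ is smooth up to $\kappa=0$, and $G(\cdot,0)=\Gamma$. As $h$ is periodic,
\[
0=\langle\dot y\cdot\nabla h\rangle=f\cdot\langle\nabla h\rangle-\langle|\nabla h|^2\rangle
=\langle\dot y\rangle\cdot\langle\nabla h\rangle-G ,
\]
that is,
\begin{equation}\label{eq:variance}
v\,(\kappa^{-1}-v)=G .
\end{equation}
Fix $\kappa_*>0$ so small that the above holds and $\partial_zG(z_*(\kappa_*),\kappa_*)\neq0$. This is possible because $\Gamma'(z_0)\neq0$. Differentiating \eqref{eq:variance} shows that $\partial_zv\neq0$ at the same point.

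Set $f_*:=(1/\kappa_*,\eta_*(\kappa_*))$ and $\rho(f):=\eta_*(\kappa)-\eta$. If $f$ is near $f_*$ and $\rho(f)>0$, then $H(\cdot,\kappa)=\eta$ has exactly two roots,
\[
z_\pm=z_*(\kappa)\pm k(\kappa)\sqrt{\rho}+O(\rho),
\]
with $k$ smooth and positive. The derivative $\partial_zD=-\partial_\eta D\,\partial_zH$ is negative at $z_-$ and positive at $z_+$. The return map is therefore an orientation-preserving circle diffeomorphism with exactly two fixed points, both hyperbolic, of which $z_-$ is attracting. Hence $f$ is locked, and
\[
V_0(f)=v(z_-,\kappa)e_1=\big(v_*+\gamma\sqrt{\rho(f)}+O(|f-f_*|)\big)e_1
\]
for constants $v_*$ and $\gamma\neq0$.

Since $\partial_\eta\rho=-1$, the vector $\nabla\rho(f_*)$ is not parallel to $e_1$. The conditions $\xi\cdot\nabla\rho(f_*)>0$ and $\gamma\xi_1<0$ thus define a non-empty open sector. Any rational direction in this sector satisfies \eqref{eq:sqrt}.
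\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

Until the end of Section \ref{sec:sheets} we work in the slab geometry. We write $L:=\eps\ell$, $s:=x\cdot\xi$ and $\zeta:=s+i\,x\cdot\xi^\perp$. The measure $\mu_\eps:=L^{-1}m_\eps\dd x$ on the cylinder has mass $M$, and its image under $x\mapsto s$ is $\sigma_\eps$. The field is given by
\begin{equation}\label{eq:biot}
E_\eps\cdot\xi-i\,E_\eps\cdot\xi^\perp=\frac12\int\Big(1+\coth\frac{\pi(\zeta-\zeta')}{L}\Big)\mu_\eps(\dd x').
\end{equation}
For fixed $\eps$, equation \eqref{eq:micro} has a unique global smooth solution which decays rapidly in $s$. This is the standard theory of \cite{BLL,Du}. The kernel \eqref{eq:biot} has the same singularity as on the plane, and the bound below excludes blow-up through the usual logarithmic estimate for $\nabla E_\eps$.

\begin{lemma}[A Priori Bound on the Density]\label{lem:density}
For all $t\geq0$,
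\[
\|m_\eps(t)\|_\infty\leq\frac{\|\Delta h\|_\infty}{\eps}+\frac1{t+\|\sigma_0\|_\infty^{-1}} .
\]
In particular $\eps\|m_\eps(t)\|_\infty\leq C$.
\end{lemma}

\begin{proof}
Let $b_\eps:=F+E_\eps-(\nabla h)(x/\eps)$. Since $\nabla\cdot E_\eps=m_\eps$,
\begin{equation}\label{eq:damping}
(\partial_t+b_\eps\cdot\nabla-\eps\theta\Delta)m_\eps=m_\eps\big(\eps^{-1}(\Delta h)(x/\eps)-m_\eps\big).
\end{equation}
The stated bound is a spatially constant supersolution of \eqref{eq:damping}, so the maximum principle applies.
\end{proof}

We measure the mass within a microscopic distance of a line by
\[
a_\eps(t,s):=\int_\R e^{-\pi|s-s'|/L}\sigma_\eps(t,s')\dd s'\leq M,
\]
and we set $Q_\eps(t,s):=\int_{-\infty}^s\sigma_\eps(t,s')\dd s'$.

\begin{lemma}[The Microscopic Field]\label{lem:field}
For all $t$ and $x$,
\[
|E_\eps(t,x)-Q_\eps(t,s)\xi|\leq C\big(\eps\|m_\eps(t)\|_\infty\,a_\eps(t,s)\big)^{1/2}.
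\]
\end{lemma}

\begin{proof}
Replacing $\coth$ by $\operatorname{sgn}(s-s')$ in \eqref{eq:biot} gives $Q_\eps$. For $|\operatorname{Im}\omega|\leq\pi/2$ we have $|\coth\omega-\operatorname{sgn}\operatorname{Re}\omega|\leq C|\omega|^{-1}e^{-|\operatorname{Re}\omega|}$. We integrate over the period centred at $\zeta$ and split the integral at $|\zeta-\zeta'|=\lambda L$. For any $\lambda>0$ this gives
\[
|E_\eps-Q_\eps\xi|\leq C\int\frac{L\,e^{-\pi|s-s'|/L}}{|\zeta-\zeta'|}\mu_\eps(\dd x')
\leq C\big(\lambda L\|m_\eps\|_\infty+\lambda^{-1}a_\eps\big).
\]
Optimising in $\lambda$ proves the claim.
\end{proof}

By these two lemmas we may fix a constant $B$, independent of $\eps$, such that
\begin{equation}\label{eq:B}
|F|+M+\|E_\eps\|_\infty+\|\nabla h\|_\infty\leq B .
\end{equation}
At positive temperature the density bound improves when there is little mass on each line.

\begin{lemma}\label{lem:smoothing}
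If $\theta>0$ and $t\geq\eps$, then $\eps\,m_\eps(t,x)\leq C\,a_\eps(t-\eps,s)$.
\end{lemma}

\begin{proof}
The function $n(\tau,y):=\eps\,m_\eps(\eps\tau,\eps y)$ is a bounded solution on $\R^2$ of $\partial_\tau n+\nabla\cdot(nb)=\theta\Delta n$, with $|b|\leq B$. By Aronson's estimate \cite{Aronson}, the fundamental solution of this equation over a unit time interval is at most $Ce^{-c|y-y'|^2}$, where $c$ and $C$ depend only on $B$ and $\theta$. Using periodicity in the direction $\xi^\perp$, we obtain
\[
\eps\,m_\eps(t,x)\leq C\int_\R e^{-c|s-s'|^2/\eps^2}\sigma_\eps(t-\eps,s')\dd s'\leq C\,a_\eps(t-\eps,s).\qedhere
\]
\end{proof}

\section{The Velocity of a Limit Point}\label{sec:limit}

Averaging \eqref{eq:micro} over lines gives
\[
\partial_t\sigma_\eps+\partial_sj_\eps=\eps\theta\,\partial_s^2\sigma_\eps,\qquad|j_\eps|\leq B\sigma_\eps .
\]
Hence the second moments of $\sigma_\eps$ are locally bounded in time, and $t\mapsto\int\varphi\,\sigma_\eps(t)$ is uniformly Lipschitz for each $\varphi\in C_b^2(\R)$. This gives the compactness stated in Section \ref{sec:results}. For the rest of this section we fix a sequence $\eps\to0$ along which $\sigma_\eps\to\sigma$, and we write
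\[
A(t):=\max_{s\in\R}\sigma_t(\{s\}).
\]
The function $A$ is bounded and upper semicontinuous.

\begin{lemma}\label{lem:force}
Suppose that $t_\eps\to t>0$ and $x_\eps\cdot\xi\to s$. Then
\[
\limsup_{\eps\to0}|E_\eps(t_\eps,x_\eps)-Q(t,s)\xi|\leq
\begin{cases}
C\,\sigma_t(\{s\})^{1/2},&\text{if }\theta\geq0,\\
C\,A(t),&\text{if }\theta>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $s_\eps:=x_\eps\cdot\xi$. Since $\sigma_\eps(t_\eps)\to\sigma_t$ narrowly, both $a_\eps(t_\eps,s_\eps)$ and $|Q_\eps(t_\eps,s_\eps)-Q(t,s)|$ have upper limit at most $\sigma_t(\{s\})$. The first bound now follows from Lemmas \ref{lem:density} and \ref{lem:field}.

In the same way, and by tightness, $\limsup\sup_{s'}a_\eps(t_\eps-\eps,s')\leq A(t)$. So for $\theta>0$, Lemma \ref{lem:smoothing} gives $\limsup\eps\|m_\eps(t_\eps)\|_\infty\leq CA(t)$. Inserting this in Lemma \ref{lem:field} proves the second bound.
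\end{proof}

We now use a two-scale limit, as in \cite{E92}, which also records the force. Let $\Pi_\eps$ be the image of $\dd t\,\mu_\eps(t,\dd x)$ under
\[
(t,x)\longmapsto\big(t,\ x\cdot\xi,\ x/\eps,\ F+E_\eps(t,x)\big)\in(0,\infty)\times\R\times\T^2\times\{|f|\leq B\}.
\]
This map is well defined on the cylinder because $\ell\xi^\perp\in2\pi\Z^2$. After passing to a subsequence, $\Pi_\eps$ converges narrowly on bounded time intervals to a measure
\[
\Pi=\dd t\,\sigma_t(\dd s)\,\pi_{t,s}(\dd y,\dd f),
\]
where the $\pi_{t,s}$ are probability measures. Passing to the limit in the equation for $\sigma_\eps$ gives
\begin{equation}\label{eq:u}
\partial_t\sigma+\partial_s(u\sigma)=0,\qquad u(t,s):=\int\xi\cdot b_f(y)\dd\pi_{t,s},\qquad|u|\leq B .
\end{equation}
Next we test \eqref{eq:micro} with $\eps\varphi(t,x\cdot\xi)\chi(x/\eps)$, where $\varphi\in C_c^\infty((0,\infty)\times\R)$ and $\chi\in C^\infty(\T^2)$. This yields $\int\varphi\,\mcL_f\chi\dd\Pi_\eps=O(\eps)$. Using a countable dense set of functions $\chi$, we find that for $\dd t\,\sigma_t$-almost every $(t,s)$,
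\begin{equation}\label{eq:invariant}
\int\mcL_f\chi(y)\dd\pi_{t,s}=0\qquad\text{for all }\chi\in C^\infty(\T^2).
\end{equation}

\begin{proposition}[The Stick-Slip Law away from Sheets]\label{prop:velocity}
The following statements hold for $\dd t\,\sigma_t$-almost every $(t,s)$, with $f_0:=F+Q(t,s)\xi$.
\begin{enumerate}
\item[(i)] If $\theta=0$, $\sigma_t(\{s\})=0$ and $f_0$ is locked, then $u(t,s)=\xi\cdot V_0(f_0)$.
\item[(ii)] If $\theta>0$, then $|u(t,s)-\xi\cdot V_\theta(f_0)|\leq CA(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that \eqref{eq:invariant} holds and that $\pi_{t,s}$ is carried by $\{(y,f):(t,s,y,f)\in\supp\Pi\}$. Every point of $\supp\Pi$ is a limit of points of $\supp\Pi_\eps$. Lemma \ref{lem:force} therefore bounds $|f-f_0|$, $\pi_{t,s}$-almost surely.

(i) Here $f=f_0$ almost surely. By \eqref{eq:invariant}, the $y$-marginal of $\pi_{t,s}$ is invariant for the flow of $b_{f_0}$. It remains to show that it does not charge the repelling orbit $\mcO$.

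Let $N$, $\psi$ and $\Lambda$ be given by Lemma \ref{lem:repeller} for the force $f_0$. There is $\delta>0$ such that, whenever $|f-f_0|\leq\delta$, the field $b_f$ points strictly out of $N$ along $\partial N$, and
\[
\Delta h+b_f\cdot\nabla\psi\leq-\Lambda/4\qquad\text{on }N .
\]
By Lemma \ref{lem:force}, there is $\tau\in(0,t/2)$ such that $|F+E_\eps(t',x')-f_0|\leq\delta$ for all small $\eps$, provided that $|t'-t|\leq2\tau$ and $|x'\cdot\xi-s|\leq(1+B)\tau$.

Take a point $(t',x')$ with $|t'-t|\leq\tau$, $|x'\cdot\xi-s|\leq\tau$ and $x'/\eps\in N$. Follow the characteristic of $b_\eps$ through it backwards for a time $\tau$. By \eqref{eq:B} it stays in the region just described, and so $x/\eps$ stays in $N$. Along this characteristic, \eqref{eq:damping} gives
\[
\frac{\dd}{\dd t}\big(m_\eps e^{\psi(x/\eps)}\big)\leq-\frac{\Lambda}{4\eps}\,m_\eps e^{\psi(x/\eps)} .
\]
Lemma \ref{lem:density} then shows that $m_\eps(t',x')\leq C\eps^{-1}e^{-\Lambda\tau/4\eps}$, which tends to zero. Hence no point $(t,s,y,f)$ with $y\in\mcO$ lies in $\supp\Pi$.

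(ii) By the definition of $V_\theta$ and the Fredholm alternative, there is a corrector $\chi_0$ solving
\[
\mcL_{f_0}\chi_0=\xi\cdot(V_\theta(f_0)-b_{f_0}).
\]
Its gradient is bounded uniformly for $|f_0|\leq B$. Adding \eqref{eq:invariant}, with $\chi=\chi_0$, to the formula for $u$ in \eqref{eq:u}, we obtain
\[
u(t,s)=\xi\cdot V_\theta(f_0)+\int(f-f_0)\cdot(\xi+\nabla\chi_0(y))\dd\pi_{t,s}.
\]
Since $|f-f_0|\leq CA(t)$ almost surely, the claim follows.
\end{proof}

\section{Formation of Vortex Sheets}\label{sec:sheets}

Let $\sigma$ be a limit point, and let $X(t,q)$, $q\in(0,M)$, be its quantile function, as defined in Appendix \ref{app:quantile}. We think of $q$ as a label carried by the vortices. The labels remain ordered, and by Lemma \ref{lem:quantile} they move with velocity $u$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f_*$ and $\xi$ from Proposition \ref{prop:cell}, and let $q_0:=Q_0(s_0)\in(0,M)$. Then $F+(q_0+p)\xi=f_*+p\xi$, and this force is locked for all small $p>0$. Define
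\[
\tau(t,p):=\big|\{t'\in(0,t):X(t',q_0+p)\text{ is an atom of }\sigma_{t'}\}\big| .
\]
At any other time we have $Q(t',X(t',q_0+p))=q_0+p$. So Proposition \ref{prop:velocity}(i) and Lemma \ref{lem:quantile} show that, for almost every small $p>0$ and all $t$,
\begin{equation}\label{eq:label}
|X(t,q_0+p)-X(0,q_0+p)-t\,w_0(q_0+p)|\leq2B\,\tau(t,p).
\end{equation}

We compare the labels $q_0+p$ and $q_0+4p$. Since $\sigma_0(s_0)>0$, their initial distance is at most $Cp$. By \eqref{eq:sqrt},
\begin{equation}\label{eq:gap}
w_0(q_0+4p)-w_0(q_0+p)=-c_0\sqrt p+O(p).
\end{equation}
As $X(t,\cdot)$ is non-decreasing, it follows that for $t\leq1$,
\[
0\leq X(t,q_0+4p)-X(t,q_0+p)\leq Cp-c_0t\sqrt p+2B\big(\tau(t,p)+\tau(t,4p)\big).
\]
Hence there is $\delta>0$, independent of $t$ and of the limit point, such that
\[
\tau(t,p)+\tau(t,4p)\geq\frac{c_0}{4B}\,t\sqrt p\qquad\text{for almost every }p\in(0,\delta t^2).
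\]
We integrate this over $p\in(0,\delta t^2)$. At time $t'$, the labels which lie in atoms have total measure $\sigma_{t'}^{\mathrm{at}}$. The integral of the left-hand side is therefore at most $\frac54\int_0^t\sigma^{\mathrm{at}}_{t'}\dd t'$, and that of the right-hand side is a positive multiple of $t^4$. This proves \eqref{eq:t4}.

Finally, a solution of \eqref{eq:slab} has velocity bounded by $B$. By Lemma \ref{lem:quantile} it would satisfy \eqref{eq:label} with $\tau=0$, which contradicts the last display.
\end{proof}

At positive temperature the error in Proposition \ref{prop:velocity} is linear in the largest atom. This allows us to exclude the spontaneous creation of atoms by Gr\"onwall's lemma.

\begin{proof}[Proof of Theorem \ref{th:thermal}]
Let $\bar X(t,q):=X(0,q)+t\,w_\theta(q)$. The function $w_\theta$ is smooth, and $|Q(t,X(t,q))-q|\leq A(t)$. So Proposition \ref{prop:velocity}(ii) and Lemma \ref{lem:quantile} give, for almost every $q$ and all $t$,
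\begin{equation}\label{eq:error}
|X(t,q)-\bar X(t,q)|\leq C\int_0^tA(t')\dd t' .
\end{equation}

(i) Let $t\leq T<T_\theta$. The map $s\mapsto s+t\,w_\theta(Q_0(s))$ has derivative at least $1-T/T_\theta$. Since $Q_0(X(0,q))=q$, for $q<q'$ we have
\[
\bar X(t,q')-\bar X(t,q)\geq\frac{1-T/T_\theta}{\|\sigma_0\|_\infty}\,(q'-q).
\]
On the other hand, $X(t,\cdot)$ is constant on an interval of length $A(t)$. Applying \eqref{eq:error} near the two ends of this interval yields
\[
A(t)\leq C_T\int_0^tA(t')\dd t' .
\]
Thus $A=0$ on $[0,T]$, and \eqref{eq:error} gives $X=\bar X$. Every limit point therefore coincides on $[0,T]$ with the stated image of $\sigma_0$. This image is smooth and solves \eqref{eq:slab} by the method of characteristics.

(ii) Suppose that $A=0$ almost everywhere in $(T_\theta,T)$. By (i) and \eqref{eq:error}, $X(T,\cdot)=\bar X(T,\cdot)$ almost everywhere. But $T>T_\theta$ means that $s\mapsto s+T\,w_\theta(Q_0(s))$ is strictly decreasing on some interval where $\sigma_0>0$. So $\bar X(T,\cdot)$ is strictly decreasing on an interval of labels, which is impossible for a quantile function.

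(iii) For small $p>0$, the mean value theorem gives
\[
\frac1{T_\theta}\geq\frac{w_\theta(q_0+p)-w_\theta(q_0+4p)}{X(0,q_0+4p)-X(0,q_0+p)} .
\]
By Lemma \ref{lem:zeronoise} and \eqref{eq:gap}, $\liminf_{\theta\to0}1/T_\theta\geq c/\sqrt p$. Letting $p\to0$ completes the proof.
\end{proof}

\section{Non-Uniqueness on the Plane}\label{sec:nonunique}

In this section $\theta=0$ and $h(y)=\sin(y_2+\sin y_1)$. We first compute the effective velocity for small forces.

\begin{lemma}\label{lem:channel}
There is $r_0>0$ such that, for $|f|<r_0$, all invariant probability measures of $b_f$ have the same mean velocity $v(f)e_1$. The function $v$ is continuous and vanishes for $|f_1|\leq|f_2|$. For $f_1>|f_2|$ it satisfies
\[
\tfrac25\sqrt{f_1^2-f_2^2}\leq v(f)\leq2\sqrt{f_1^2-f_2^2}.
\]
\end{lemma}

\begin{proof}
For $f=0$ the curves $\{h=\mp1\}=\{y_2=\mp\frac\pi2-\sin y_1\}$ are circles of equilibria. The eigenvalue normal to them is $\mp(1+\cos^2y_1)$, so they are normally hyperbolic. We use the persistence theorem for such manifolds, \cite{Fenichel} and \cite[Thm.~4.1]{HPS}: each has a neighbourhood in which, for every $C^1$-close vector field, the maximal invariant set is a $C^1$-close circle. We may take these neighbourhoods to be $\{\mp h>1-\delta\}$. Outside them, $h$ decreases strictly along the flow when $f$ is small. Hence every invariant measure is carried by the two perturbed circles.

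The circle near $\{h=-1\}$ is a graph $y_2=-\frac\pi2-\sin y_1+\phi(y_1)$, with $\phi$ periodic and $|\phi'|\leq\frac12$. The vector $(1,-\cos y_1)$ is everywhere orthogonal to $\nabla h$. Taking its scalar product with $\dot y=f-\nabla h$, we find that on this circle
\[
n(y_1)\,\dot y_1=f_1-f_2\cos y_1,\qquad n:=1+\cos^2y_1-\phi'\cos y_1\in[\tfrac12,\tfrac52].
\]
The mean vertical velocity is zero. If $|f_1|\leq|f_2|$, then the circle contains a rest point, and the mean horizontal velocity is zero too. Otherwise the circle is a closed orbit. For $f_1>|f_2|$ its period is $\int_0^{2\pi}n\,(f_1-f_2\cos y_1)^{-1}\dd y_1$. The stated bounds follow from
\[
\int_0^{2\pi}\frac{\dd y_1}{f_1-f_2\cos y_1}=\frac{2\pi}{\sqrt{f_1^2-f_2^2}} .
\]

Since $h$ is odd, $b_f(-y)=b_f(y)$. The map $y\mapsto-y$ therefore reverses the flow, exchanges the two circles and preserves mean velocities. So the second circle gives the same value. Finally, $v$ is continuous because any limit of invariant measures for forces $f_n\to f$ is invariant for $f$.
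\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonunique}]
Let $\Omega$ be a centred ellipse with semi-axes $a_1,a_2$. In its principal axes, the field of $\mathbf 1_\Omega$ at a point $x\in\Omega$ is $(a_2x_1,a_1x_2)/(a_1+a_2)$. By choosing the orientation, eccentricity and area of $\Omega$, we can therefore arrange that the field of $|\Omega|^{-1}\mathbf 1_\Omega$ equals $Sx$ in $\Omega$, for any given symmetric positive definite matrix $S$. We take
\[
S=\begin{pmatrix}1&2\\2&5\end{pmatrix}.
\]
Fix $0<k<r_0/2$. Let $F$ be smooth and compactly supported, and equal to $(k,k)-Sx$ on a ball containing $\Omega+[0,k]e_1$.

If $m=|\Omega|^{-1}\mathbf 1_{\Omega+\beta e_1}$ with $0\leq\beta\leq 2k/3$, then on the support of $m$ the total force is constant:
\[
F+E=(k,k)-Sx+S(x-\beta e_1)=(k-\beta,\,k-2\beta).
\]
It has norm less than $r_0$. The translating patch is therefore a weak solution of \eqref{eq:hom} whenever
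\begin{equation}\label{eq:peano}
\dot\beta=g(\beta):=v(k-\beta,\,k-2\beta),\qquad\beta(0)=0 .
\end{equation}
By Lemma \ref{lem:channel}, $g$ is continuous on $[0,2k/3]$ and comparable to $\sqrt{\beta(2k-3\beta)}$. So $g$ vanishes at both endpoints and $1/g$ is integrable. For every $t_0\in[0,\infty)$, equation \eqref{eq:peano} thus has a $C^1$ solution which stays at $0$ until time $t_0$, then increases to $2k/3$ in finite time and remains there. The case $t_0=\infty$ is the solution $\beta\equiv0$.
\end{proof}

\appendix

\section{Quantile Functions}\label{app:quantile}

We recall a standard fact about the continuity equation on the line. Let $(\sigma_t)$ be a continuous curve of non-negative measures of mass $M$, with $\sigma_0$ compactly supported. For $q\in(0,M)$ set
\[
X(t,q):=\inf\{s:Q(t,s)\geq q\}.
\]
Then $\sigma_t$ is the image of Lebesgue measure on $(0,M)$ under $X(t,\cdot)$, and $|Q(t,X(t,q))-q|\leq\sigma_t(\{X(t,q)\})$.

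\begin{lemma}\label{lem:quantile}
If $\partial_t\sigma+\partial_s(u\sigma)=0$ with $|u|\leq B$, then $X(\cdot,q)$ is $B$-Lipschitz, and $\partial_tX(t,q)=u(t,X(t,q))$ for almost every $(t,q)$.
\end{lemma}

\begin{proof}
We have $\partial_tQ=-u\sigma$, and so $\pm\partial_tQ\leq B\,\partial_sQ$ in distributions. Hence $Q(t,s)\leq Q(t',s+B|t-t'|)$, which gives the Lipschitz bound.

Suppose that $q<q'$ and $X(t,q)=X(t,q')$ at some $t>0$. The non-negative function $X(\cdot,q')-X(\cdot,q)$ then has a minimum at $t$, so the two time derivatives agree if they exist. Thus, for almost every $t$, the derivative $\partial_tX(t,\cdot)$ is a function of $X(t,\cdot)$. Differentiating $\int\varphi\dd\sigma_t=\int_0^M\varphi(X)\dd q$ gives
\[
\int_0^M\varphi'(X)\big(\partial_tX-u(t,X)\big)\dd q=0
\]
for almost every $t$ and all smooth $\varphi$. This identifies the function as $u(t,\cdot)$.
\end{proof}

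\section{Repelling Orbits}\label{app:repeller}

\begin{lemma}\label{lem:repeller}
Let $\mcO$ be a hyperbolic repelling closed orbit of $b_f$, with Floquet exponent $\Lambda>0$. There are smooth functions $r,\alpha,\psi$ on a compact neighbourhood $N=\{|r|\leq r_1\}$ of $\mcO=\{r=0\}$ such that, on $N$,
\[
\nabla r\neq0,\qquad b_f\cdot\nabla r=\alpha r,\qquad\alpha\geq\Lambda/2,\qquad\Delta h+b_f\cdot\nabla\psi\leq-\Lambda/2 .
\]
\end{lemma}

\begin{proof}
Let $d$ be the signed distance to $\mcO$. Since $\mcO$ is invariant, $b_f\cdot\nabla d=\alpha_0d$ near $\mcO$, with $\alpha_0$ smooth. Both $\alpha_0$ and $\nabla\cdot b_f=-\Delta h$ have time average $\Lambda$ along $\mcO$. A smooth function on $\mcO$ differs from its time average by a derivative along the flow. So there are smooth functions $\psi_0$ and $\psi$ such that, on $\mcO$,
\[
\alpha_0+b_f\cdot\nabla\psi_0=\Lambda,\qquad\Delta h+b_f\cdot\nabla\psi=-\Lambda .
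\]
Take $r:=e^{\psi_0}d$ and $r_1$ small.
\end{proof}

The next lemma is a special case of the Freidlin--Wentzell theory \cite[Ch.~6]{FW}. We give a direct proof.

\begin{lemma}\label{lem:zeronoise}
If $f$ is locked, then $V_\theta(f)\to V_0(f)$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Every limit of $\pi_f^\theta$ is invariant for the flow, and so is carried by the two closed orbits. We show that it does not charge the repelling orbit $\mcO$. With the notation of Lemma \ref{lem:repeller}, let $R\geq1$ and put
\[
\chi:=\tfrac12\log(r^2+R\theta),\qquad z:=\frac{r^2}{r^2+R\theta}\in[0,1).
\]
Then
\[
\mcL_f\chi=\alpha z+\frac{|\nabla r|^2}{R}(1-z)(1-2z)+O(\sqrt\theta).
\]
Fix $R$ large. Considering $z\leq\frac14$ and $z\geq\frac14$ separately, we see that $\mcL_f\chi\geq c>0$ on $N$ for all small $\theta$.

Multiply $\chi$ by a cut-off function supported in the interior of $N$ and equal to one on $N':=\{|r|<r_1/2\}$. Applying $\mcL_f$ and integrating against $\pi^\theta_f$ gives
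\[
c\,\pi_f^\theta(N')\leq C\,\pi_f^\theta(N\setminus N'),
\]
with constants independent of $\theta$. The compact set $N\setminus N'$ meets neither closed orbit, so the right-hand side tends to zero.
\end{proof}

\end{document}
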